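\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[english]{babel}

\newtheoremstyle{spaced}{3pt}{3pt}{}{}{}{.}{6pt}{}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{spaced}
\newtheorem{example}[thm]{E x a m p l e}

\newcommand{\N}[1]{|\mkern-2mu|\mkern-2mu|#1|\mkern-2mu|\mkern-2mu|}
\newcommand{\pf}{\noindent P r o o f. }
\numberwithin{equation}{section}

\begin{document}

\title{\sc An explicit renorming for Daugavet centers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Daugavet center is an operator $G\colon X\to Y$ such that
$\|G+T\|=\|G\|+\|T\|$ whenever $T\colon X\to Y$ has rank one. Bosenko and
Kadets proved that every Banach space $E\supset Y$ has an equivalent norm
which extends the norm of $Y$ and for which $G$ is a Daugavet center as an
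operator into $E$. We show that
$$
\N{w}=\sup_{y\in Y}\,\inf_{z\in Y}\bigl(3\|w-z\|+\|y\|-\|y-z\|\bigr)
$$
is such a norm. The verification uses only the triangle inequality and the
definition of a Daugavet center. The new norm lies between $\|\cdot\|$ and
$3\|\cdot\|$, and the constant $3$ is optimal.
\end{abstract}

\section{Introduction}

The Daugavet property of a Banach space $X$ means that the equation
$$
\|\mathrm{Id}+T\|=1+\|T\|
$$
holds for each rank-one operator $T$ on $X$. The basic example is $C[0,1]$
\cite{Daug}, and the theory is presented in the monograph \cite{KMRW}. One of
its best known results says that a space with this property does not embed into
a space with an unconditional basis. Kadets, Shvidkoy, Sirotkin and Werner
derived it from a renorming theorem for separable superspaces
\cite[Theorem~2.5]{KSSW}, and Shvidkoy removed the separability assumption:

\begin{thm}\label{thm-old}{\rm\cite[Section~4]{Shv}}
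Suppose that $Y$ has the Daugavet property and that $J\colon Y\to E$ is its
inclusion into a Banach space $E$. Then the norm of $Y$ extends to an equivalent
norm on $E$ in which $\|J+T\|=1+\|T\|$ for all rank-one $T\colon Y\to E$.
\end{thm}

Bosenko and Kadets extended this result from the identity to the following class
of operators.

\begin{definition}\label{def-center}{\rm\cite{BK}}
A bounded linear operator $G\colon X\to Y$ is called a Daugavet center if
\begin{equation}\label{eq-center}
\|G+T\|=\|G\|+\|T\|
\end{equation}
for all bounded operators $T\colon X\to Y$ of rank one.
\end{definition}

The purpose of this note is to give a short direct proof of their main result,
\cite[Theorem~1.3]{BK}. We prove it in the following explicit form.

\begin{thm}\label{thm-main}
Let $Y$ be a subspace of a Banach space $E$, with inclusion map $J$. The formula
\begin{equation}\label{eq-norm}
\N{w}=\sup_{y\in Y}\,\inf_{z\in Y}\bigl(3\|w-z\|+\|y\|-\|y-z\|\bigr),
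\qquad w\in E,
\end{equation}
defines an equivalent norm on $E$ that agrees with $\|\cdot\|$ on $Y$. For every
Daugavet center $G\colon X\to Y$, the operator
$J\circ G\colon X\to(E,\N{\cdot})$ is a Daugavet center.
\end{thm}

The proofs in \cite{KSSW} and \cite{Shv} embed the superspace into a space of
bounded functions on a weak$^*$ compact set, taken modulo sets of first category.
The proof in \cite{BK}, which is the closest to ours, first describes Daugavet
centers by means of slices and then by means of limits along ultrafilters. Next,
Zorn's lemma gives a minimal dominated seminorm extending the norm of $Y$. Two
convexity lemmas and a symmetrization show that this seminorm respects the
ultrafilter limits, and finally the norm of $E/Y$ is added to it. The same scheme
is applied to $\ell_1$-types in \cite[Section~4]{KSW}, where an alternative
argument of W.\,B.~Johnson, based on the injectivity of $L_\infty$, is also
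recorded. These papers are our points of comparison; we have not compared our
proof with the exposition in \cite{KMRW}.

Our argument needs no slices, ultrafilters or Baire category, and neither Zorn's
lemma nor the Hahn--Banach theorem. Its idea is that any norm of the form
$\sup_{y\in Y}(\|y\|+\rho(w-y))$, with $\rho$ absolutely homogeneous, inherits
(\ref{eq-center}) from $Y$. Formula (\ref{eq-norm}) has this form, and it
satisfies the triangle inequality because its terms telescope.

We have not met (\ref{eq-norm}) in the literature, but its ingredients have
classical sources. The supremum was suggested by the equation
$f(a)=\sup_b(d(a,b)-f(b))$ for Isbell's extremal functions \cite{Isb}. The
infimum is a Lipschitz extension formula of McShane's type \cite{McS}, and
alternating the two operations is familiar from Lasry--Lions regularization
\cite{LL}. Using the coefficient $3$ rather than $1$ does the job of the quotient
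norm in \cite{BK}. The way we choose almost norming vectors in
Section~\ref{sec-main} is the standard one behind the slice characterization of
\cite{KSSW}.

The note is arranged as follows. Section~\ref{sec-basic} contains two lemmas on
formula (\ref{eq-norm}). Section~\ref{sec-ex} gives two examples, which are not
used later. Theorem~\ref{thm-main} is proved in Section~\ref{sec-main}.

Scalars may be real or complex. We write $B_X$ for the closed unit ball of $X$.
For an operator $S\colon X\to E$ we put $\N{S}=\sup_{x\in B_X}\N{Sx}$; the norm
of $X$ is never changed.

\section{Basic properties of the new norm}\label{sec-basic}

For $w\in E$ and $y,z\in Y$ put
$$
F(w,y,z)=3\|w-z\|+\|y\|-\|y-z\|,
$$
so that $\N{w}=\sup_y\inf_z F(w,y,z)$.

\begin{lemma}\label{lem-norm}
The function $\N{\cdot}$ is a norm on $E$. It satisfies
$\|w\|\le\N{w}\le3\|w\|$ for $w\in E$, and $\N{w}=\|w\|$ for $w\in Y$.
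\end{lemma}

\pf
Taking $z=0$ gives $\N{w}\le3\|w\|$. If $w\in Y$, taking $z=w$ gives
$\N{w}\le\|w\|$. For the lower estimate, use $\|y\|\ge\|w\|-\|w-y\|$ and
$\|y-z\|\le\|w-y\|+\|w-z\|$ to get
$$
F(w,y,z)\ge\|w\|+2\|w-z\|-2\|w-y\|.
$$
Since $\inf_z\|w-z\|=\inf_y\|w-y\|$, it follows that $\N{w}\ge\|w\|$.

Homogeneity follows from $\N{0}=0$ and $F(tw,ty,tz)=|t|F(w,y,z)$. Finally, for
$w_1,w_2\in E$ and $y,z_1,z_2\in Y$ we have
$$
F(w_1+w_2,\,y,\,z_1+z_2)\le F(w_1,y,z_1)+F(w_2,\,y-z_1,\,z_2),
$$
because the two terms $\|y-z_1\|$ on the right cancel. Taking the infimum over
$z_2$ we obtain
$$
\inf_{z\in Y}F(w_1+w_2,y,z)\le F(w_1,y,z_1)+\N{w_2}.
$$
The infimum over $z_1$, followed by the supremum over $y$, now yields
$\N{w_1+w_2}\le\N{w_1}+\N{w_2}$. \qed

\bigskip

For $v\in E$ define
$$
\rho(v)=\inf_{z\in Y}\bigl(3\|v-z\|-\|z\|\bigr).
$$
This number is finite, since $\rho(v)\ge-\|v\|$.

\begin{lemma}\label{lem-rho}
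Let $Y\ne\{0\}$ and $w\in E$. Then
\begin{equation}\label{eq-sup}
\N{w}=\sup_{y\in Y}\bigl(\|y\|+\rho(w-y)\bigr)
     =\sup_{y\in Y\setminus\{0\}}\bigl(\|y\|+\rho(w-y)\bigr),
\end{equation}
and for all $u,y\in Y$ and all scalars $t$
\begin{equation}\label{eq-key}
\N{u+tw}\ge\|u+ty\|+|t|\,\rho(w-y).
\end{equation}
\end{lemma}

\pf
Replacing $z$ by $y+z$ shows that $\inf_zF(w,y,z)=\|y\|+\rho(w-y)$. This is the
first equality in (\ref{eq-sup}). The second holds because
$F(w,0,z)\le F(w,y,z)$ for all $y,z\in Y$.

We have $\rho(tv)=|t|\rho(v)$: this is clear for $t=0$, and otherwise one
replaces $z$ by $tz$. To get (\ref{eq-key}), write the first equality of
(\ref{eq-sup}) for the vector $u+tw$ and keep only the term corresponding to
$u+ty\in Y$. \qed

\section{Two examples}\label{sec-ex}

\begin{example}
Formula (\ref{eq-norm}) turns an $\ell_\infty$-sum into an $\ell_1$-sum. Namely,
if $Y\ne\{0\}$, $E=Y\oplus_\infty Z$ and $w=(u,s)$, then
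$$
\N{w}=\|u\|+2\|s\|.
$$
Indeed, for every $z\in Y$
$$
F(w,u,z)=3\max\{\|u-z\|,\|s\|\}+\|u\|-\|u-z\|\ge\|u\|+2\|s\|.
$$
Conversely, given $y\in Y$, choose a unit vector $e\in Y$ with
$u-y=\|u-y\|\,e$ and put $z=u+\|s\|\,e$. Then
$F(w,y,z)=2\|s\|+\|y\|-\|u-y\|\le\|u\|+2\|s\|$.
\end{example}

\begin{example}
No renorming with the properties required in Theorem~\ref{thm-main} can have a
better constant than $3$ in general. Let $G$ be the identity of the real space
$Y=C[0,1]$, which is a Daugavet center by \cite{Daug}. Embed $Y$ isometrically
into $E=C[0,1]\oplus_\infty\mathbb R$ by $Jf=(f,f(0))$, and let $Tf=(0,-2f(0))$.
In the original norm, $\|T\|=2$ and $\|J+T\|=1$.

Suppose that a norm $\|\cdot\|'$ on $E$ agrees with $\|\cdot\|$ on $J(Y)$, makes
$J$ a Daugavet center, and satisfies $a\|w\|\le\|w\|'\le b\|w\|$ with $a>0$.
Then $a\le1$, and
$$
b\ge\|J+T\|'=1+\|T\|'\ge1+2a\ge3a.
$$
(The optimal constant can also be reached by the construction of \cite{BK}, if
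the quotient norm there is multiplied by $2$.)
\end{example}

\section{The main result}\label{sec-main}

\noindent\textbf{Proof of Theorem \ref{thm-main}.}
The first assertion is contained in Lemma~\ref{lem-norm}. Let $G\colon X\to Y$ be
a Daugavet center. We may assume that $Y\ne\{0\}$, since otherwise $G=0$ and
there is nothing to prove. Write a rank-one operator $T\colon X\to E$ as
$Tx=x^*(x)w$ with $\|x^*\|=1$ and $w\in E$. Then $\N{T}=\N{w}$ and
$\N{J\circ G}=\|G\|$, so it suffices to show that
$\N{J\circ G+T}\ge\|G\|+\N{w}$.

Fix $y\in Y\setminus\{0\}$. By (\ref{eq-center}), applied to the operator
$x\mapsto x^*(x)y$, there are $x_n\in B_X$ such that, with $t_n=x^*(x_n)$,
$$
\|Gx_n+t_ny\|\longrightarrow\|G\|+\|y\|.
$$
The left side is at most $\|G\|+|t_n|\,\|y\|$ and $|t_n|\le1$, hence
$|t_n|\to1$. By (\ref{eq-key}),
$$
\N{J\circ G+T}\ge\N{Gx_n+t_nw}\ge\|Gx_n+t_ny\|+|t_n|\,\rho(w-y).
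$$
Letting $n\to\infty$ we get
$$
\N{J\circ G+T}\ge\|G\|+\|y\|+\rho(w-y).
$$
By (\ref{eq-sup}), the supremum of the right side over $y\in Y\setminus\{0\}$
equals $\|G\|+\N{w}$. \qed

\bigskip

Theorem~\ref{thm-old} is the case $G=\mathrm{Id}$. The same norm also gives the
extension of $\ell_1$-types obtained with minimal seminorms in
\cite[Section~4]{KSW} and \cite[Section~4]{BK}.

\begin{cor}
Let $(e_\alpha)$ be a net in $Y$ such that $\|e_\alpha+y\|\to1+\|y\|$ for every
$y\in Y$. Then $\N{e_\alpha+w}\to1+\N{w}$ for every $w\in E$.
\end{cor}

\pf
Since $\N{e_\alpha}=\|e_\alpha\|\to1$, the upper limit is at most $1+\N{w}$. By
(\ref{eq-key}) with $u=e_\alpha$ and $t=1$, the lower limit is at least
$1+\|y\|+\rho(w-y)$ for each $y\in Y$. It remains to apply (\ref{eq-sup}). \qed

\begin{thebibliography}{9}

\bibitem{BK} T.~Bosenko and V.~Kadets, Daugavet centers,
\emph{J. Math. Phys. Anal. Geom.} \textbf{6} (2010), 3--20; arXiv:0910.4503.

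\bibitem{Daug} I.\,K.~Daugavet, On a property of completely continuous operators
in the space $C$, \emph{Uspekhi Mat. Nauk} \textbf{18} (1963), no.~5, 157--158
(Russian).

\bibitem{Isb} J.\,R.~Isbell, Six theorems about injective metric spaces,
\emph{Comment. Math. Helv.} \textbf{39} (1964), 65--76.

\bibitem{KMRW} V.~Kadets, M.~Mart\'{\i}n, A.~Rueda Zoca and D.~Werner,
\emph{Banach spaces with the Daugavet property}, preliminary version, 2025,
\texttt{hdl.handle.net/10481/104200}.

\bibitem{KSW} V.~Kadets, V.~Shepelska and D.~Werner, Thickness of the unit
sphere, $\ell_1$-types, and the almost Daugavet property,
\emph{Houston J. Math.} \textbf{37} (2011), 867--878; arXiv:0902.4503.

\bibitem{KSSW} V.~Kadets, R.~Shvidkoy, G.~Sirotkin and D.~Werner, Banach spaces
with the Daugavet property, \emph{Trans. Amer. Math. Soc.} \textbf{352} (2000),
855--873.

\bibitem{LL} J.-M.~Lasry and P.-L.~Lions, A remark on regularization in Hilbert
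spaces, \emph{Israel J. Math.} \textbf{55} (1986), 257--266.

\bibitem{McS} E.\,J.~McShane, Extension of range of functions,
\emph{Bull. Amer. Math. Soc.} \textbf{40} (1934), 837--842.

\bibitem{Shv} R.\,V.~Shvidkoy, Geometric aspects of the Daugavet property,
\emph{J. Funct. Anal.} \textbf{176} (2000), 198--212; arXiv:math/9903098.

\end{thebibliography}

\end{document}
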